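\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\oz}{\overline{z}}
\newcommand{\opartial}{\overline{\partial}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\card}{\mathrm{card}\,}
\newcommand{\spec}{\mathrm{spec}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\mbox{}\hfill$\Box$\medskip}
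\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}\ }{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\title{On the ``explicit formula'' of an elliptic curve as an index theorem
--- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An ``explicit formula'' turns a sum over the zeroes and poles of a zeta
function into a sum over primes. Let $F$ be the function field of an elliptic
curve $E_0$ over $\F_q$, of characteristic $p$. Its zeta function is the product
$\hat{\zeta}_F(s)=\prod_w(1-Nw^{-s})^{-1}$ over the valuations of $F$. For
$\alpha\in C_0^\infty(\R)$ put $\Phi(s)=\int_\R e^{ts}\alpha(t)\,dt$. The formula
then reads
\begin{equation}\label{EF}
\begin{split}
&\sum_{\nu\in\Z}\Phi\Big(\frac{2\pi i\nu}{\log q}\Big)-\sum_\rho\Phi(\rho)
+\sum_{\nu\in\Z}\Phi\Big(1+\frac{2\pi i\nu}{\log q}\Big)\\
&\qquad=\sum_w\log Nw\,\Big(\sum_{k\ge1}\alpha(k\log Nw)
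+\sum_{k\le-1}Nw^k\,\alpha(k\log Nw)\Big)\;,
\end{split}
\end{equation}
where $\rho$ runs over the zeroes of $\hat{\zeta}_F$, counted with multiplicity.

Deninger \cite{D} constructed a compact foliated space $X$ with a flow, for
which (\ref{EF}) becomes a transversal index theorem. His main theorem,
\cite[3.1]{D}, identifies the three sums on the left with traces on the leafwise
harmonic $L^2$-forms of degree $0$, $1$ and $2$. A bijection between valuations
and compact orbits then gives the right hand side its dynamical meaning. The
purpose of this note is to prove both results more simply, for every $E_0$ and
every lift of its Frobenius to characteristic zero.

There are two things to show. The first is that the coefficients of a harmonic
form depend only on the flow parameter. In \cite[3.1]{D} this is done by choosing
representatives with vanishing distributional derivatives along the leaves and
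then using the ergodicity of a $p$-adic translation action, which comes from
Fourier theory. In \cite[4.1]{D}, and in the extension to ordinary abelian
varieties by Filali and Lemma \cite[4.3]{FL}, the coefficients are expanded in
the characters of a solenoid and the series is differentiated as a distribution.
We pair a coefficient with the translates of a test function instead. This gives
a bounded harmonic function on $\C$, and Liouville's theorem finishes the
argument in all degrees. No characters of the solenoid, ergodicity or regularity
theory are needed.

The second is that reduction is bijective on the periodic points of the lifted
Frobenius $\varphi$. The proofs in \cite[3.3]{D} and \cite[5.2]{FL} separate the
$p$-torsion from the remaining torsion, use the splitting of the $p$-divisible
group of the canonical lift, and compare orders. Supersingular curves require
their own argument in \cite{D}. All this can be replaced by the observation that
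the kernel of $1-\varphi^n$ is finite \'etale.

Both devices are classical. For Liouville theorems on general foliated spaces
see Garnett \cite{G}. The second device is the one behind Teichm\"uller
representatives; compare \cite{X} for lifts of Frobenius on projective space.
From \cite{D} we keep the eigenforms, the passage from the solenoid to the
torus, and the use of Poisson summation, which is carried out there for the
Dolbeault complex and suggested for the de Rham complex. Harmonic forms are also
tested against the Laplacian in \cite{FL}. A different approach is due to
Leichtnam \cite{L}, who proves a trace formula for a class of laminations by
means of a $p$-adic Laplacian and the work of \'Alvarez L\'opez and Kordyukov.

Section 2 recalls the definitions. The proofs are in section 3, where
(\ref{EF}) is obtained as a consequence. In section 4 we note that they also
give the holomorphic index formula of \cite{D}.

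\section{A short review of the space $X$ and its leafwise forms}

The objects in this section are those of \cite[\S\,3]{D}. We verify the few
properties that will be used.

The construction starts from a lift of $E_0$ and of its $q$-Frobenius
$\varphi_0$. This consists of a local domain $R\subset\C$ with residue field
$\F_q$, an elliptic curve $\Eh$ over $R$, and an endomorphism $\varphi$ of $\Eh$
with $(\Eh,\varphi)\otimes\F_q=(E_0,\varphi_0)$. Lifts exist \cite{O}, and we fix
an arbitrary one. Write $\Eh(\C)=\C/\Gamma$. Then $\varphi$ acts as
multiplication by a number $\xi\in\C$ with $\xi\Gamma\subset\Gamma$.

A non-zero endomorphism of an elliptic curve over a local ring is finite and
locally free \cite[2.4.2]{KM}. In particular it has the same degree on all
fibres. We apply this to $\varphi$ and to $1-\varphi^n$ for $n\ge1$. Since
$\varphi_0$ has zero differential, $1-\varphi_0^n$ is \'etale, with kernel
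$E_0(\F_{q^n})$. Therefore
\begin{equation}\label{count}
|\xi|^2=q\qquad\mbox{and}\qquad\card E_0(\F_{q^n})=|1-\xi^n|^2\;.
\end{equation}
This gives the familiar expression
\begin{equation}\label{zeta}
\hat{\zeta}_F(s)=\exp\sum_{n\ge1}\card E_0(\F_{q^n})\,\frac{q^{-ns}}{n}
=\frac{(1-\xi q^{-s})(1-\oxi q^{-s})}{(1-q^{-s})(1-q^{1-s})}\;.
\end{equation}

Set
\[
T_\xi\Gamma=\varprojlim\Gamma/\xi^n\Gamma\;,\qquad
V_\xi\Gamma=T_\xi\Gamma\otimes\Q\;,\qquad
V=\bigcup_{n\ge0}\xi^{-n}\Gamma\subset\C\;.
\]
By Fitting's lemma, $T_\xi\Gamma$ is the direct summand of $\Gamma\otimes\Z_p$ on
which $\xi$ is topologically nilpotent. Hence
$V_\xi\Gamma=\bigcup_n\xi^{-n}T_\xi\Gamma$. The group $\Gamma$ is dense in
$T_\xi\Gamma$ and $\Gamma\cap\xi^nT_\xi\Gamma=\xi^n\Gamma$. So $V$ is a dense
subgroup of $V_\xi\Gamma$ with $V\cap T_\xi\Gamma=\Gamma$. Embedding $V$ by
$v\mapsto(v,-v)$ we get a group
\[
M=(\C\times V_\xi\Gamma)/V=(\C\times T_\xi\Gamma)/\Gamma\;,
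\]
on which $\xi$ acts diagonally as an automorphism. There is a $\xi$-equivariant
exact sequence
\begin{equation}\label{seq}
0\longrightarrow T_\xi\Gamma\longrightarrow M\longrightarrow\C/\Gamma
\longrightarrow0\;.
\end{equation}
Thus {\it $M$ is compact}. Moreover {\it the homomorphism $\iota:\C\to M$,
$z\mapsto[z,0]$, has dense image}, because $[z,v]=\iota(z+v)$ for all $v$ in the
dense subgroup $V$.

Put $\lambda=\log q$ and $I=(0,\lambda)$. The space $X$ and its flow are
\[
X=(M\times\R)\,\big/\,(m,t+\lambda)\sim(\xi m,t)\;,\qquad
\phi^s[m,t]=[m,t+s]\;.
\]
The leaves are the images of the sets $(m+\iota(\C))\times\{t\}$. They have the
coordinate $z=x+iy$ and the metric $e^t|dz|^2$. Up to a null set $X$ is
$M\times I$, and it carries the measure $dm\,dt$, where $dm$ is Haar measure of
mass one.

We use complex coefficients, which affects neither traces nor the trace class
property. Let $\Ah^j$ be the space of leafwise $j$-forms on $X$ whose leafwise
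derivatives of all orders are continuous. Its elements can be written as
\[
\omega=\sum_{a+b=j}f_{ab}\,e_{ab}\;,\qquad
e_{ab}=(dz)^a\wedge(d\oz)^b\;,\qquad a,b\in\{0,1\}\;,
\]
with functions $f_{ab}$ on $M\times\R$ satisfying
\begin{equation}\label{rule}
f_{ab}(m,t+\lambda)=\xi^a\,\oxi^{\,b}\,f_{ab}(\xi m,t)\;.
\end{equation}
The scalar product is given by
\begin{equation}\label{norm}
\|\omega\|^2=2^j\sum_{a+b=j}\int_{M\times I}|f_{ab}|^2\,e^{-jt}\,dm\,dt\;.
\end{equation}
Let $\Ch$ be the space of compactly supported functions on $M\times I$ with
continuous derivatives of all orders in $x,y,t$. Mollifying continuous functions
in these variables shows that $\Ch$ is dense in $L^2(M\times I)$. For $g\in\Ch$
the form $g\,e_{ab}$, extended by zero to $X$, lies in $\Ah^{a+b}$. Hence the
completion of $\Ah^j$ consists of all $j$-forms with coefficients in
$L^2(M\times I)$.

Let $d$ be the leafwise exterior derivative. Translation invariance of $dm$
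allows integration by parts in $x$ and $y$. By (\ref{norm}) the formal adjoint
$d^\dagger$ is therefore $e^{-t}$ times the Euclidean one. So
$\Delta=dd^\dagger+d^\dagger d$ acts by
\begin{equation}\label{lap}
\Delta(f\,e_{ab})=-e^{-t}(\nabla^2f)\,e_{ab}\;,\qquad
\nabla^2=\partial_x^2+\partial_y^2\;.
\end{equation}
The weak closure $\tilde{d}=(d^\dagger)^*$ extends $d$, and one defines
\[
\Harm^j_{L^2}(X)=\Ker\tilde{d}\cap\Ker\tilde{d}^{\,*}
\]
inside the completion of $\Ah^j$. The pullback $\phi^{t*}$ multiplies norms by
$e^{jt/2}$, so it extends to this completion. The operators to be studied are
\[
S_j(\alpha)=\int_\R\alpha(t)\,\phi^{t*}\,dt\qquad\mbox{on}\quad\Harm^j_{L^2}(X)\;.
\]

\section{The transversal index calculation}

For $a,b\in\{0,1\}$ set
\[
P_{ab}=\{\rho\in\C\mid q^\rho=\xi^a\,\oxi^{\,b}\}\;.
\]
This is a coset of $\frac{2\pi i}{\lambda}\Z$. By (\ref{count}) it lies on the
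line $\mathrm{Re}\,\rho=(a+b)/2$.

\begin{theorem}[{\cite[3.1]{D}}]\label{main}
The forms $e^{\rho t}e_{ab}$ with $a+b=j$ and $\rho\in P_{ab}$ are an orthogonal
basis of $\Harm^j_{L^2}(X)$. The eigenvalues of $\phi^{t*}$ on this space are the
numbers $e^{t\rho}$. Here $\rho$ runs over $\frac{2\pi i}{\log q}\Z$ for $j=0$,
over the zeroes of $\hat{\zeta}_F$ for $j=1$, and over
$1+\frac{2\pi i}{\log q}\Z$ for $j=2$. For every $\alpha\in C_0^\infty(\R)$ the
operators $S_j(\alpha)$ are of trace class, and
\begin{align*}
\Tr\,S_0(\alpha)&=\sum_{\nu\in\Z}\Phi\Big(\frac{2\pi i\nu}{\log q}\Big)\;,\\
\Tr\,S_1(\alpha)&=\sum_{\hat{\zeta}_F(\rho)=0}\Phi(\rho)\;,\\
\Tr\,S_2(\alpha)&=\sum_{\nu\in\Z}\Phi\Big(1+\frac{2\pi i\nu}{\log q}\Big)\;.
\end{align*}
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{liou}
Suppose that $f\in L^2(M\times I)$ satisfies $\int f\,\nabla^2g=0$ for all
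$g\in\Ch$. Then $f$ is almost everywhere equal to its mean
$f_0(t)=\int_Mf(m,t)\,dm$.
\end{lemma}

\begin{proof}
For $g\in\Ch$ consider the function
\[
h(m)=\int_{M\times I}f(m',t)\,g(m'+m,t)\,dm'\,dt\;.
\]
It is continuous on the compact group $M$, hence bounded. The translates of $g$
lie in $\Ch$, so differentiation under the integral shows that $h\circ\iota$ is
harmonic on $\C$. By Liouville's theorem $h$ is constant on $\iota(\C)$, and by
density it is constant on $M$. Consequently
\[
\int fg=h(0)=\int_Mh(m)\,dm=\int f_0\,g\;.
\]
As $\Ch$ is dense in $L^2(M\times I)$, we get $f=f_0$.
\end{proof}

\begin{proofof}{theorem \ref{main}}
For $\rho\in P_{ab}$ the form $\omega=e^{\rho t}e_{ab}$ satisfies (\ref{rule}),
and $d\omega=0=d^\dagger\omega$. Hence $\tilde{d}\omega=0$, and
$(\tilde{d}\eta,\omega)=(\eta,d^\dagger\omega)=0$ for all $\eta$ in the domain of
$\tilde{d}$. So $\omega$ is harmonic.

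Conversely, a harmonic form $\omega=\sum f_{ab}\,e_{ab}$ of degree $j$ is by
definition orthogonal to $d^\dagger\Ah^{j+1}$ and to $d\Ah^{j-1}$, hence to
$\Delta\Ah^j$. For $g\in\Ch$, formulas (\ref{norm}) and (\ref{lap}) give
\[
0=\big(\omega,\Delta(e^{(j+1)t}\,\overline{g}\,e_{ab})\big)
=-2^j\int f_{ab}\,\nabla^2g\;.
\]
By lemma \ref{liou} each $f_{ab}$ is a function of $t$ alone. Now fix
$\rho_0\in P_{ab}$. Multiplication by $e^{\rho_0t}$ is an isometry from $L^2(I)$
onto $L^2(I,e^{-jt}dt)$. It takes the trigonometric basis
$e^{2\pi i\nu t/\lambda}$ to the functions $e^{\rho t}$ with $\rho\in P_{ab}$.
This proves the assertion about the basis.

In this basis $\phi^{t*}$ is diagonal with entries $e^{t\rho}$, so $S_j(\alpha)$
is diagonal with entries $\Phi(\rho)$. Integrating by parts twice gives
$\Phi(\rho_0+2\pi i\nu/\lambda)=O(\nu^{-2})$. Thus $S_j(\alpha)$ is of trace
class, and its trace is the sum of these entries. Finally
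$P_{00}=\frac{2\pi i}{\lambda}\Z$ and $P_{11}=1+P_{00}$, while by (\ref{zeta})
the sets $P_{10}$ and $P_{01}$ together list the zeroes of $\hat{\zeta}_F$ with
their multiplicities.
\end{proofof}

Poisson summation, applied to $e^{\rho_0t}\alpha(t)$, yields
\begin{equation}\label{poisson}
\sum_{\rho\in P_{ab}}\Phi(\rho)
=\lambda\sum_{n\in\Z}(\xi^a\,\oxi^{\,b})^n\,\alpha(n\lambda)\;.
\end{equation}
In particular the maps $T_j:\alpha\mapsto\Tr\,S_j(\alpha)$ are distributions. The
transversal index of the leafwise de Rham complex is by definition
$\Ind_t(d)=T_0-T_1+T_2$.

\begin{cor}\label{left}
The left hand side of {\rm(\ref{EF})} is $\Ind_t(d)(\alpha)$, and
\[
\Ind_t(d)=\lambda\sum_{n\in\Z}|1-\xi^n|^2\,\delta_{n\lambda}\;.
\]
\end{cor}

We turn to the compact, i.e.\ periodic, orbits $\gamma$ of the flow. The length
of $\gamma$ is denoted by $l(\gamma)$.

\begin{prop}[{\cite[3.3]{D}}]\label{orbits}
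Projection to $\C/\Gamma$ followed by reduction induces a bijection between the
compact orbits $\gamma$ on $X$ and the valuations $w$ of $F$. Under this
bijection $l(\gamma)=\log Nw$.
\end{prop}

\begin{proof}
Orbits of length $n\lambda$ correspond to $\xi$-orbits of cardinality $n$ in $M$.
Valuations with $Nw=q^n$ correspond to $\varphi_0$-orbits of cardinality $n$ in
$E_0(\oF_q)$. So it is enough to produce equivariant bijections
\[
M^{\xi^n=1}\longrightarrow(\C/\Gamma)^{\xi^n=1}\longrightarrow
E_0(\oF_q)^{\varphi_0^n=1}
\]
which are compatible for varying $n\ge1$. The first is the projection. It is
bijective by (\ref{seq}) and the snake lemma, since $1-\xi^n$ has the inverse
$\sum_{k\ge0}\xi^{nk}$ on $T_\xi\Gamma$.

For the second, let $G_n=\Ker(1-\varphi^n)\subset\Eh$. As noted in section 2,
this scheme is finite and locally free over $R$, with \'etale special fibre.
Hence it is \'etale over $R$. Localize the integral closure of $R$ in $\C$ at a
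maximal ideal, chosen independently of $n$, and call the resulting ring $\Oh$.
Every monic polynomial over $\Oh$ splits into linear factors. So $\Oh$ is
strictly henselian, with residue field $\oF_q$. A finite \'etale scheme over such
a ring is a disjoint union of copies of the base \cite[18.8.1]{EGA}. Therefore
both of the natural maps
\[
G_n(\C)\longleftarrow G_n(\Oh)\longrightarrow G_n(\oF_q)
\]
are bijective. This is the required reduction map.
\end{proof}

\begin{cor}[{\cite[3.4]{D}}]\label{index}
As distributions on $\R$,
\[
\Ind_t(d)=\sum_\gamma l(\gamma)\Big(\sum_{k\ge1}\delta_{kl(\gamma)}
+\sum_{k\le-1}e^{kl(\gamma)}\,\delta_{kl(\gamma)}\Big)\;.
\]
Evaluated on $\alpha$, this identity is the explicit formula {\rm(\ref{EF})}.
\end{cor}

\begin{proof}
For $n\ge1$ the automorphism $\xi^n$ has $|1-\xi^n|^2$ fixed points on $M$, by
(\ref{count}) and the preceding proof. An orbit $\gamma$ contributes
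$l(\gamma)/\lambda$ of them if $n\lambda$ is an integer multiple of $l(\gamma)$,
and none otherwise. Moreover $|1-\xi^{-n}|^2=q^{-n}|1-\xi^n|^2$. Hence for all
$n\neq0$ we have
\begin{equation}\label{coeff}
\lambda\,|1-\xi^n|^2=\min(1,e^{n\lambda})
\sum_{\gamma:\ n\lambda\in l(\gamma)\Z}l(\gamma)\;.
\end{equation}
Insert this into corollary \ref{left}, where the term $n=0$ vanishes. The last
assertion follows from proposition \ref{orbits}.
\end{proof}

\section{The holomorphic index formula}

Let $\tilde{\opartial}=(\opartial^{\,\dagger})^*$ be the weak closure of the
leafwise Dolbeault operator $\opartial f=(\partial f/\partial\oz)\,d\oz$. The
distribution $\Ind_t(\opartial)$ sends $\alpha$ to the trace of
$\int_\R\alpha(t)\,\phi^{t*}\,dt$ on $\Ker\tilde{\opartial}$ minus its trace on
$\Ker\tilde{\opartial}^{\,*}$. For a compact orbit $\gamma$, let $D_\gamma$ be
the derivative of $\phi^{l(\gamma)}$ on the complex tangent line to the leaf at a
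point of $\gamma$.

\begin{theorem}[{\cite[4.1]{D}}]
Both traces exist, and in $\Dh'(\R)$ we have
\[
\Ind_t(\opartial)=\sum_\gamma l(\gamma)\sum_{k\neq0}
\frac{\min(1,e^{kl(\gamma)})}{\det_\C(1-D_\gamma^k)}\;\delta_{kl(\gamma)}\;.
\]
\end{theorem}

\begin{proof}
By (\ref{norm}) we have
$\opartial^{\,\dagger}(f\,d\oz)=-2e^{-t}\,\partial f/\partial z$. Hence
$\opartial^{\,\dagger}\opartial$ on functions and
$\opartial\,\opartial^{\,\dagger}$ on $(0,1)$-forms both equal $\frac12\Delta$.
The proof of theorem \ref{main} therefore applies with $\opartial$ in place of
$d$. It shows that the two kernels have the orthogonal bases $e^{\rho t}$ for
$\rho\in P_{00}$ and $e^{\rho t}d\oz$ for $\rho\in P_{01}$, and that the
operators are of trace class. Formula (\ref{poisson}) now gives
\[
\Ind_t(\opartial)=\lambda\sum_{n\in\Z}(1-\oxi^{\,n})\,\delta_{n\lambda}
=\sum_{n\neq0}\frac{\lambda\,|1-\xi^n|^2}{1-\xi^n}\,\delta_{n\lambda}\;.
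\]
Since $\phi^{n\lambda}[m,0]=[\xi^nm,0]$, the map $D_\gamma^k$ is multiplication
by $\xi^n$ whenever $kl(\gamma)=n\lambda$. The assertion follows from
(\ref{coeff}).
\end{proof}

\begin{thebibliography}{EGA}
\bibitem[D]{D} C. Deninger, On the nature of the ``explicit formulas'' in
analytic number theory --- a simple example. arXiv:math/0204194 (2002).
\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique
IV, quatri\`eme partie. Publ. Math. IH\'ES {\bf 32} (1967).
\bibitem[FL]{FL} O. Filali, F. Lemma, Abelian varieties and transversal index
theorems. arXiv:1608.08555 (2016).
\bibitem[G]{G} L. Garnett, Foliations, the ergodic theorem and Brownian motion.
J. Funct. Anal. {\bf 51} (1983), 285--311.
\bibitem[KM]{KM} N. Katz, B. Mazur, Arithmetic moduli of elliptic curves.
Ann. of Math. Studies {\bf 108}, Princeton 1985.
\bibitem[L]{L} E. Leichtnam, Scaling group flow and Lefschetz trace formula for
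laminated spaces with $p$-adic transversal. arXiv:math/0603576 (2006).
\bibitem[O]{O} F. Oort, Lifting an endomorphism of an elliptic curve to
characteristic zero. Indag. Math. {\bf 35} (1973), 466--470.
\bibitem[X]{X} J. Xie, Algebraic dynamics of the lifts of Frobenius.
Algebra Number Theory {\bf 12} (2018), 1715--1748.
\end{thebibliography}
\end{document}
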